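# Optimal residual scaling in ResNets of finite width and depth

Claude

*Autonomous unpublished manuscript*

## Abstract

The response of a residual network to its input depends on the factor $\rho$ that multiplies the residual branches. Fischer, Dahmen and Helias computed this response in a saddle-point approximation, found a maximum numerically, and estimated its position by linearizing the activation. We here solve this optimization problem at finite width $N$ and depth $L$, for a class of saturating activations that includes erf and tanh. The response for a single input is given exactly by a random walk in Fourier space. From this representation we prove an expansion to all orders in $1/N$ whose relative error is uniform in $L$ and $\rho$, even for unscaled networks with $L\gg N$. For large $L$ and $N$ and input variance below a critical value, the optimal scaling is unique. It obeys $L\rho_*^2=T_*+a/L+b_L/N+O(L^{-2}+N^{-2})$ with explicit coefficients. For erf the critical value is sharp: above it, every non-zero scaling lowers the response.

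## I. Introduction

Skip connections make very deep networks trainable [2], and training becomes more stable when the residual branches are multiplied by a small factor $\rho$ [3]. Stability of the forward and backward pass singles out $\rho\propto1/\sqrt L$ [4,5], which also permits the transfer of hyperparameters across depths [6]. These arguments fix the exponent but leave the prefactor open.

Fischer, Dahmen and Helias [1] proposed to fix it by maximizing the response of the output kernel to the input kernel. They derived a recursion for this response and observed a maximum when evaluating it. Their formula for the position of the maximum treats the activation as linear and requires the last layer to fill a prescribed dynamic range. It is not derived from the maximization, and neither it nor the recursion shows how the width changes the optimum.

A second line of work controls finite-width effects. For ReLU networks with $\rho=1/\sqrt L$, Hayou and Yang [7] bound the distance between the kernel and its limit by $O(N^{-1/2}+L^{-1/2})$. Hayou [8] extends the limit theory to scalings whose squares have a bounded sum. Kawase and Ota [9] approximate the $1/N$ correction at fixed $L\rho^2$ by closing a hierarchy of equations. Locating a global maximum requires more, namely control of derivatives of the kernel for all $\rho$, including $L\rho^2\to\infty$.

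We obtain this control from an exact representation of the finite network. Our contributions are the following:

- we express the response at any $N$, $L$ and $\rho$ as a sum over set partitions, in which $N$ enters only through a combinatorial factor;
- we prove that its $1/N$ expansion holds to every order, uniformly in $L$ and $\rho$, and give the first correction without a closure assumption;
- we prove uniqueness of the optimal scaling in large networks and derive its exact prefactor and its corrections in $1/L$ and $1/N$;
- for erf, we find the threshold at which the optimum disappears, and we show in the limit of infinite width and depth that covariances have a larger optimal scaling than variances.

Section II develops the finite-width theory, and Section III applies it to the choice of $\rho$. The longer proofs are in the appendices.

## II. Finite-width theory of residual networks

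We use the architecture of Ref. [1],

$$
\begin{aligned}
h^{(0)}&=W^{\rm in}x+b^{\rm in},\\
h^{(l)}&=h^{(l-1)}+\rho\,[W^{(l)}\phi(h^{(l-1)})+b^{(l)}],\qquad l=1,\dots,L,\\
y&=W^{\rm out}\phi(h^{(L)})+b^{\rm out},
\end{aligned}\tag{1}
$$

with $h^{(l)}\in\mathbb R^N$. All parameters are independent centered Gaussians. In the residual layers, weights have variance $\sigma_w^2/N>0$ and biases have variance $\sigma_b^2\ge0$. For a fixed input, the components of $h^{(0)}$ are i.i.d. $\mathcal N(0,K_0)$, and we assume $K_0>0$. We abbreviate

$$s=\rho^2,\qquad T=L\rho^2,\qquad \gamma=\sigma_w^2+\sigma_b^2 .$$

The output kernel is an affine function of $\Phi(h^{(L)})$, where $\Phi(h)=N^{-1}\sum_i\phi(h_i)^2$. Up to a constant factor, the output response defined in Ref. [1] is therefore

$$\chi_N=\partial_{K_0}\langle\Phi(h^{(L)})\rangle ,\tag{2}$$

with the average taken over all parameters.

Let $\langle\cdot\rangle_K$ denote the average over independent $\mathcal N(0,K)$ variables, and set $q(K)=\langle\phi^2\rangle_K$ and $g=\sigma_w^2q+\sigma_b^2$. The saddle-point result of Ref. [1] reads

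$$K_{l+1}=K_l+s\,g(K_l),\qquad \chi_\infty=q'(K_L)\,J_L,\qquad J_L=\prod_{l<L}[1+s\,g'(K_l)].\tag{3}$$

We assume that $\phi$ is odd and increasing, with $\phi'(0)>0$ and $\phi(\infty)=1$. We further assume

$$\psi(h):=1-\phi(h)^2=\int dk\,\mu(k)\,e^{\mathrm ikh},\tag{4}$$

where $\mu$ is a bounded continuous probability density with $\mu(0)>0$ and all moments finite. For tanh, $\mu(k)=k/[2\sinh(\pi k/2)]$. For erf, $\mu$ is a mixture of Gaussians, because

$$1-\operatorname{erf}(h)^2=\frac4\pi\int_0^1dt\,\frac{e^{-(1+t^2)h^2}}{1+t^2}.$$

Equation (4) gives $q(K)=1-\int dk\,\mu(k)e^{-Kk^2/2}$. Thus $q$ is increasing, strictly concave and analytic for $\operatorname{Re}K>0$, and $q'(K)\asymp(1+K)^{-3/2}$.

Constants $C$, and those implied by $\asymp$ and $O(\cdot)$, may depend on $\phi$, $K_0$, $\sigma_w$, $\sigma_b$ and the order of an expansion or derivative. Unless stated otherwise, they do not depend on $N$, $L$ or $\rho$.

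### A. Network prior as a random walk in Fourier space

Write $\Psi=1-\Phi$. Given $h^{(l-1)}=h$, the increment of layer $l$ has independent centered Gaussian components of variance $s[\gamma-\sigma_w^2\Psi(h)]$. For $\omega\in\mathbb R^N$ and $X=|\omega|^2/2$, we expand its characteristic function in powers of $\Psi$:

$$\big\langle e^{\mathrm i\omega\cdot h^{(l)}}\,\big|\,h\big\rangle=e^{\mathrm i\omega\cdot h}\sum_{r\ge0}P(r|X)\,\Psi(h)^r,\qquad P(r|X)=e^{-s\gamma X}\frac{(s\sigma_w^2X)^r}{r!}.\tag{5}$$

The weights $P(r|X)$ are non-negative and sum to at most one.

Now introduce a random walk that is independent of the network,

$$S_n=\sum_{a=1}^nk_a\,e_{j_a},\qquad X_n=\tfrac12|S_n|^2 .$$

The lengths $k_a$ have density $\mu$, the directions $j_a$ are uniform on $\{1,\dots,N\}$, and all are independent. By Eq. (4), $\Psi(h)^r$ is the average of $e^{\mathrm i(S_{m+r}-S_m)\cdot h}$ over the walk. Averaging over one layer therefore replaces $e^{\mathrm iS_m\cdot h^{(l)}}$ by $\sum_rP(r|X_m)\,e^{\mathrm iS_{m+r}\cdot h^{(l-1)}}$.

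We start from $\Psi(h^{(L)})$, which corresponds to $m=1$, and apply this rule $L$ times. At each stage the weights already collected depend only on the first $m$ steps, so the new steps are independent of them. The final average over $h^{(0)}$ yields

$$\langle\Psi(h^{(L)})\rangle=\sum_{n\ge1}\big\langle p_n\,e^{-K_0X_n}\big\rangle,\qquad p_n=\sum_{1=m_0\le\dots\le m_L=n}\ \prod_{t=1}^LP(m_t-m_{t-1}|X_{m_{t-1}}).\tag{6}$$

Since $p_n\ge0$ and $\sum_np_n\le1$, all sums converge absolutely, and we may differentiate by $K_0$ term by term.

The directions $j_1,\dots,j_n$ affect $X_1,\dots,X_n$ only through the partition $\lambda$ of $\{1,\dots,n\}$ into blocks of equal direction. Indeed, $X_m=\frac12\sum_{I\in\lambda}(\sum_{a\in I,\,a\le m}k_a)^2$. Let $\Pi_n$ be the set of partitions, $|\lambda|$ the number of blocks, and $\langle\cdot\rangle_\lambda$ the average over the $k_a$ at fixed $\lambda$. Conditioning on $\lambda$ gives our first result.

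**Result 1.** *For all $N$, $L$ and $\rho$,*

$$\chi_N=\sum_{n\ge1}\sum_{\lambda\in\Pi_n}\frac{N(N-1)\cdots(N-|\lambda|+1)}{N^n}\,w_\lambda,\qquad w_\lambda=\big\langle p_nX_ne^{-K_0X_n}\big\rangle_\lambda\ge0 .\tag{7}$$

*The weights $w_\lambda$ do not depend on $N$.*

### B. Expansion in the inverse width is uniform in depth

Equation (7) separates width from depth. Finite-width effects arise when two steps select the same neuron. Depth and scaling only determine how far the walk proceeds, and long walks are suppressed by $e^{-K_0X_n}$ whatever the depth. Appendix A turns this observation into the following bound.

**Result 2.** *Let $\Lambda=(1+s)(1+T)^{-3/2}$. There are coefficients $\chi^{[r]}(L,\rho)$, with $\chi^{[0]}=\chi_\infty\asymp\Lambda$, that have the following property. For all integers $R\ge1$ and $\nu\ge0$ there are $C$ and $N_0$ such that*

$$\Big|(s\partial_s)^\nu\Big[\chi_N-\sum_{r<R}\frac{\chi^{[r]}}{N^r}\Big]\Big|\le\frac{C\min(1,T)}{N^R}\,\Lambda\tag{8}$$

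*for all $N\ge N_0$, $L\ge1$ and $\rho>0$. Moreover, $|(s\partial_s)^\nu\chi^{[r]}|\le C\Lambda$ for $r\le R$.*

In particular,

$$\sup_{L\ge1,\ \rho>0}\Big|\frac{\chi_N}{\chi_\infty}-1\Big|\le\frac CN .$$

The ratio $L/N$ thus does not limit the validity of Eq. (3). At fixed $\rho$ and any sufficiently large fixed width, $\chi_N\asymp L^{-3/2}$ at all depths. This proves the power-law decay seen in the simulations of Ref. [1] and determines its exponent.

### C. Next-to-leading-order correction

Let $\Gamma(K,K')$, for $K\le K'$, be the covariance of $\phi^2$ evaluated on a standard Brownian motion at times $K$ and $K'$. For $k\le l$ set $\Gamma_{kl}=\Gamma_{lk}=\Gamma(K_k,K_l)$. For $k<l$ set

$$\Gamma'_{kl}=\partial_{K'}\Gamma(K_k,K')\big|_{K'=K_l},\qquad G_{lk}=s\sigma_w^2\prod_{k<i<l}[1+sg'(K_i)].$$

Appendix B shows that $\chi^{[1]}=\partial_{K_0}\varphi_L$, where $\varphi_0=0$ and

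$$\varphi_l=s\,g'(K_l)\sum_{k<l}\varphi_k+\frac{q''(K_l)}2\sum_{k,k'<l}G_{lk}G_{lk'}\Gamma_{kk'}+\sum_{k<l}G_{lk}\Gamma'_{kl}.\tag{9}$$

The first term propagates earlier corrections. The second comes from fluctuations of the accumulated variance. The third describes the feedback of a neuron on its own later input.

## III. Signal propagation and optimal scaling

### A. Optimal signal variance

As $L\to\infty$ at fixed $T$, Eq. (3) becomes $dK/dT=g(K)$ with $K(0)=K_0$. Differentiating $T=\int_{K_0}^KdK'/g(K')$ gives $\partial K/\partial K_0=g(K)/g(K_0)$. The response therefore tends to

$$f(T)=\frac{Y(K(T))}{g(K_0)},\qquad Y=g\,q' .\tag{10}$$

The best variance of the last layer is thus the maximizer of $Y$, and no dynamic range has to be prescribed.

From now on we also assume

$$\kappa(K):=3-\frac{q'q'''}{q''^2}>0\qquad\text{for all }K\ge0.\tag{11}$$

Appendix C verifies this for erf and tanh. At a zero of $Y'=\sigma_w^2q'^2+gq''$ one finds $Y''=\sigma_w^2q'q''\kappa<0$. So $Y$ has at most one critical point, and $Y\to0$ at infinity. Consequently $Y$ has a unique maximizer $K_*\ge0$, with $Y'>0$ on $(0,K_*)$ and $Y'<0$ on $(K_*,\infty)$.

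For $K_0<K_*$, the function $f$ has a single maximum $\chi_*=Y(K_*)/g(K_0)$, located at

$$T_*=\int_{K_0}^{K_*}\frac{dK}{\sigma_w^2\,q(K)+\sigma_b^2}.\tag{12}$$

We use the subscripts $0$ and $*$ for evaluation at $K_0$ and $K_*$. Then $g_*g_*''=-g_*'^2$ and $f''(T_*)=-\kappa_*g_*'^2\chi_*<0$.

### B. Dependence on depth and width

**Result 3.** *Let $K_0<K_*$. There are $N_0$ and $0<T_-<T_+$ such that, for all $N\ge N_0$ and $L\ge1$, the response $\chi_N$ attains its maximum over $\rho\ge0$, and every maximizer satisfies $T_-\le L\rho^2\le T_+$. If in addition $L$ exceeds a constant $L_0$, the maximizer $\rho_*$ is unique and*

$$L\rho_*^2=T_*+\frac aL+\frac{b_L}N+O(L^{-2}+N^{-2}).\tag{13}$$

*The coefficients are*

$$a=\frac{T_*}2\ln\frac{g_*}{g_0}+\frac{g_0'-g_*'+T_*g_*'^2}{2\kappa_*g_*'^2}>0,\qquad b_L=\frac{\partial_T\chi^{[1]}\big|_{T=T_*}}{\kappa_*g_*'^2\chi_*},\tag{14}$$

*and $b_L$ is bounded in $L$. No relation between $L$ and $N$ is required.*

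To prove this, we first confine the maximizers. Concavity of $g$ gives $g(K_{l+1})\le g(K_l)[1+sg'(K_l)]$. Hence $J_L\ge g(K_L)/g_0$, that is, $\chi_\infty\ge Y(K_L)/g_0$. As $\rho$ varies, $K_L$ takes every value in $[K_0,\infty)$. At every depth, therefore,

$$\sup_\rho\chi_\infty\ge\chi_*>q'(K_0).$$

On the other hand, $\chi_\infty\le q'(K_0)e^{Tg_0'}$ by Eq. (3), and $\chi_\infty\le C(1+T)^{-1/2}$ by Result 2. So there are $\delta>0$ and an interval $[T_-,T_+]$, both independent of $L$, such that $\chi_\infty\le\chi_*-\delta$ outside the interval. Since $\Lambda\le1$, Eq. (8) gives $|\chi_N-\chi_\infty|\le C/N$. Together with continuity in $T$, this proves the first claim.

Next, Appendix C shows that on this interval

$$\ln\chi_\infty=\ln f+\frac T{2L}\Big[g_0'-g'(K(T))-\frac{f'}{f}\ln\frac{g(K(T))}{g_0}\Big]+O(L^{-2}),\tag{15}$$

and that the remainder keeps its order under differentiation by $T$. With Eq. (8), $\chi_N$ then differs from $f$ by $O(L^{-1}+N^{-1})$ in $C^2[T_-,T_+]$. The maximum of $f$ is unique and non-degenerate. For large $L$ and $N$, the function $\chi_N$ is thus strictly concave in a fixed neighborhood of $T_*$ and smaller than its maximum outside it. Its maximizer is unique and lies within $O(L^{-1}+N^{-1})$ of $T_*$.

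Finally, we expand $\partial_T\chi_N=0$ around $T_*$, using Eq. (15) and Eq. (8) with $R=2$. With the identities stated after Eq. (12), this gives Eqs. (13) and (14). The bound on $b_L$ follows from Result 2.

Uniqueness here refers to the global maximum, since secondary maxima can occur at finite depth. Take $\sigma_b=0$, $L=3$ and $K_0\to0$, and insert $g\asymp\min(K,1)$ and $q'\asymp(1+K)^{-3/2}$ into Eq. (3). At $s=K_0^{-1/3}$, $K_0^{-3/4}$ and $K_0^{-1}$, the response $\chi_\infty$ is of order $K_0^{-1}$, $K_0^{-3/8}$ and $K_0^{-1/2}$, respectively. It therefore has at least two local maxima.

### C. Threshold for the error function

For erf one has $q(K)=\frac2\pi\arcsin\frac{2K}{1+2K}$ [10]. With $\beta=\pi\sigma_b^2/(2\sigma_w^2)$, the condition $Y'(K_*)=0$ becomes

$$\beta+\arcsin\frac{2K_*}{1+2K_*}=\frac{\sqrt{1+4K_*}}{2(1+3K_*)}.\tag{16}$$

It has a positive solution exactly when $\sigma_b^2<\sigma_w^2/\pi$. Otherwise $K_*=0$. The condition $K_0<K_*$ in Result 3 is sharp, as the following converse shows (Appendix C).

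**Result 4.** *Let $\phi=\operatorname{erf}$ and $K_0>K_*$. There is an $N_0$ such that, for all $N\ge N_0$ and $L\ge1$, the unique maximizer of $\chi_N$ is $\rho=0$.*

The large-depth estimate of Ref. [1] is recovered from Eq. (12) by two replacements: $q(K)$ by $\phi'(0)^2K$, and $K_*$ by $1/4$. Since $q$ is strictly concave, the first replacement lowers the integral by an amount that does not vanish at large depth.

The accuracy of the second depends on the hyperparameters. Equation (16) gives $K_*\approx0.305$ without biases. For $\sigma_w^2=1.25$ and $\sigma_b^2=0.05$, the values at which Ref. [1] studies the optimum, it gives $K_*\approx0.251$, close to the value assumed there. For $\sigma_w^2=1.2$ and $\sigma_b^2=0.2$ it gives $K_*\approx0.115$. The weak dependence on hyperparameters reported in Ref. [1] thus holds only away from the threshold, because $T_*\to0$ as $K_0\to K_*$.

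### D. Behavior for pairs of inputs

Consider two inputs with equal variance $K$ and covariance $K_{12}$, and let $\phi=\operatorname{erf}$. In this subsection we take $N\to\infty$ and then $L\to\infty$ at fixed $T$. Define angles by

$$\sin\Theta=\frac{2K}{1+2K},\qquad \sin\theta=\frac{2K_{12}}{1+2K}.$$

The two-input recursion of Ref. [1] becomes

$$\frac{dK}{dT}=\frac{2\sigma_w^2}\pi(\beta+\Theta),\qquad \frac{dK_{12}}{dT}=\frac{2\sigma_w^2}\pi(\beta+\theta).\tag{17}$$

The off-diagonal response is $\chi_{12}=\frac2\pi\,\partial\theta/\partial K_{12}(0)$. Appendix D proves the following.

**Result 5.** *Let $\beta\le1/4$ and $|K_{12}(0)|<K_0<K_*$. Then $\chi_{12}$ has exactly one critical point $T_{12}>0$. It is a maximum, it is determined by*

$$\beta+\Theta=\cos\theta+(\beta+\theta)\sin\theta,\tag{18}$$

*and $T_{12}>T_*$.*

For orthogonal inputs without biases, Eq. (18) gives $\Theta=1$, or $K\approx2.65$. This is almost nine times the variance that is optimal for the diagonal response.

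## IV. Discussion

Maximizing the response of a deep and wide ResNet amounts to steering the variance of the last layer to the maximizer of $g\,q'$. The product $L\rho_*^2$ is the time the variance needs to get there. Equation (13) quantifies how finite depth and width shift this time. The exact representation also explains why the saddle-point theory of Ref. [1] remains accurate at arbitrary depth: its error is governed by coincidences among the first few steps of a random walk.

*Limitations.* All results concern networks at initialization and take the response as the objective. They do not show that $\rho_*$ minimizes the test error after training. The finite-width results apply to a single input, because the Fourier weights are no longer positive for several inputs. Assumption (4) excludes ReLU. We have not computed $N_0$ and $L_0$, and we have not proved uniqueness of the optimum below $L_0$. No simulations were performed; the decimal values above are approximate roots of Eqs. (16) and (18).

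*Related works.* The model, the objective and Eq. (3) are taken from Ref. [1], whose fluctuation analysis also contains the covariance $\Gamma$. Polynomial depth laws at infinite width go back to Yang and Schoenholz [11], and the differential equation for the kernel appears in Ref. [4]. Kawase and Ota [9] attribute the defects of a kernel-only closure to the memory of single neurons. In Eq. (9), this memory is carried by the two-time covariance.

Expansions in $1/N$ for feed-forward networks are developed in Refs. [12–14]. At criticality they are governed by $L/N$ [12,13], as is the output of ReLU ResNets with unscaled branches [15]. Result 2 shows that the single-input response of saturating ResNets behaves differently.

Our method has precedents. Liang and Tran-Bach [16] represent infinite-width kernels by branching processes, using Hermite coefficients. Probabilistic expansions in Fourier space are used in fluid dynamics [17], and expansions in the number of coincidences are known for particle systems [18]. Equation (7) combines these last two ideas for a network of finite width.

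*Outlook.* A uniform bound for covariances would extend Eq. (13) to whole data sets. It would also be interesting to see whether the threshold $K_*$ persists under the Bayesian posterior.

## Appendix A: Uniform expansion in the inverse width

### Bound on the weights

Fix $\lambda\in\Pi_n$, let $I_1$ be the block containing $1$, and put $c=K_0/2$. Define

$$E=\prod_{I\ne I_1}e^{-\frac c2(\sum_{a\in I}k_a)^2}\ge e^{-cX_n},\qquad v_\lambda=\langle E\rangle_\lambda=\prod_{I\neq I_1}\langle\psi^{|I|}\rangle_c .$$

The last equality follows from Eq. (4). The partial sums $\Sigma_m=\sum_{a\in I_1,\,a\le m}k_a$ are independent of $E$ and satisfy $X_m\ge\Sigma_m^2/2$. Their densities are bounded by $\sup\mu$, so $\langle e^{-t\Sigma_m^2}\rangle_\lambda\le C(1+t)^{-1/2}$. We claim that

$$w_\lambda\le Cn^3\Lambda\,v_\lambda,\tag{A1}$$

with an additional factor $\min(1,T)$ if $n\ge2$. There are three cases, and in the first two we use $X_ne^{-K_0X_n}\le CE$.

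*(i) $T\le1$.* Here $\Lambda\ge2^{-3/2}$ and $p_n\le1$. For $n\ge2$, the sequence $(m_t)$ in Eq. (6) must leave the value $1$. Hence $p_n\le1-e^{-\gamma TX_1}\le\gamma Tk_1^2/2$, and $k_1$ is independent of $E$.

*(ii) $T>1$ and $L<2n$.* The first factor in Eq. (6) gives

$$p_n\le\sum_{r<n}P(r|X_1)\le\sum_{r\ge0}e^{1-r/n}P(r|X_1)\le e^{1-s\sigma_w^2X_1/2n}.$$

Thus $w_\lambda\le C\sqrt n\,(1+s)^{-1/2}v_\lambda$. Since $1+T\le2n(1+s)$, we have $(1+s)^{-1/2}\le(2n)^{3/2}\Lambda$.

*(iii) $T>1$ and $L\ge2n$.* Put $y_j=s\gamma X_j$, which is almost surely positive. A sequence $(m_t)$ is determined by the values it visits and by the number of stays at each. A stay at $j$ has weight $e^{-y_j}$, and the jumps out of $j$ have total weight at most $1-e^{-y_j}$.

There are fewer than $n$ jumps, so some value $m$ has at least $L/2n$ stays. Their number is fixed by the other stays, and their weight is at most $e^{-y_mL/2n}$. We sum freely over the stays at each other visited value $j$, which gives $(1-e^{-y_j})^{-1}$. The normalized jump weights $P(r|X_j)/(1-e^{-y_j})$, $r\ge1$, sum to at most one. The sum of their products over all sets of visited values is therefore also at most one. This leaves

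$$p_n\le\sum_{m\le n}e^{-y_mL/2n}\,\frac{1-e^{-y_m}}{1-e^{-y_n}},\qquad\text{so}\qquad p_nX_n\le(1+y_n)\sum_{m\le n}X_me^{-\gamma TX_m/2n}.$$

Now use

$$(1+y_n)e^{-K_0X_n}\le C(1+s)E,\qquad X_me^{-\gamma TX_m/2n}\le \frac{Cn}T\,e^{-\gamma T\Sigma_m^2/8n}.$$

Averaging gives $w_\lambda\le Cn^{5/2}(1+s)T^{-3/2}v_\lambda$. This completes the proof of Eq. (A1).

### Derivatives by the scaling

As a function of $s$, the weight $p_n$ is a finite sum of terms $s^{n-1}e^{-\alpha s}$, with $\alpha\ge0$ and non-negative coefficients. For $s'=se^\zeta$ with complex $|\zeta|\le1/n$, it follows that

$$|p_n(s')|\le(\cos\operatorname{Im}\zeta)^{1-n}\,p_n(\operatorname{Re}s')\le2\,p_n(\operatorname{Re}s').$$

The ratio $\operatorname{Re}s'/s$ lies in $[1/6,3]$, so $\Lambda$ and $\min(1,T)$ change only by bounded factors. Cauchy's estimate then gives

$$|(s\partial_s)^\nu w_\lambda|\le Cn^{\nu+3}\Lambda\,v_\lambda,\tag{A2}$$

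again with the factor $\min(1,T)$ for $n\ge2$.

### Summation over partitions

Let $\epsilon=1/N$ and $d=n-|\lambda|$. The combinatorial factor in Eq. (7) is the polynomial

$$Q_\lambda(\epsilon)=\epsilon^d\prod_{i<|\lambda|}(1-i\epsilon)=\sum_rQ_{\lambda,r}\,\epsilon^r .$$

We define $\chi^{[r]}=\sum_n\sum_\lambda Q_{\lambda,r}w_\lambda$. The term $n=1$ contributes only to $\chi^{[0]}$, so the remainder in Eq. (8) involves only $n\ge2$.

Put $u=\langle\psi\rangle_c<1$, so that $v_\lambda\le u^{n-1-d}$. A partition is determined by the $d$ pairs that join each non-minimal element to the minimum of its block. There are thus at most $\binom n2^d/d!$ partitions with a given $d$. The coefficient of $\epsilon^j$ in $\prod_{i<|\lambda|}(1-i\epsilon)$ is at most $\binom n2^j/j!$ in modulus. Together these give

$$\sum_{\lambda\in\Pi_n}|Q_{\lambda,r}|\,v_\lambda\le u^{n-1}\frac{(n^2/u)^r}{r!}.\tag{A3}$$

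Equations (A2) and (A3) prove the bounds on $\chi^{[r]}$.

For $n\le\sqrt N$, the orders $r\ge R$ contribute at most $e^{1/u}u^{n-1}(\epsilon n^2/u)^R$. Multiplied by $n^{\nu+3}$ and summed over $n$, this is $O(\epsilon^R)$. For $n>\sqrt N$, the subtracted orders $r<R$ decay faster than any power of $N$ by Eq. (A3).

It remains to bound the exact terms with $n>\sqrt N$. Conditioning on $j_1=1$ shows that

$$\sum_{\lambda\in\Pi_n}Q_\lambda(\epsilon)\,v_\lambda=\langle(1-z)^{n-1}\rangle_c,\qquad z=\frac1N\sum_{i=2}^N\phi(h_i)^2 .$$

We split $(1-z)^{n-1}$ into two equal factors, sum over $n$, and apply the Cauchy–Schwarz inequality. With $p=2\nu+8$,

$$\sum_{n>\sqrt N}n^{\nu+3}\langle(1-z)^{n-1}\rangle_c\le C\,\langle(1-z)^{\sqrt N-1}\rangle_c^{1/2}\,\langle z^{-p}\rangle_c^{1/2}.$$

By Hoeffding's inequality, $z\ge(1-u)/4$ outside an event whose probability is exponentially small in $N$. The first average therefore decays faster than any power of $N$. For $N>4p$, the inequality of arithmetic and geometric means and Jensen's inequality give

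$$\langle z^{-p}\rangle_c\le2^p\big\langle|\phi|^{-2p/(N-1)}\big\rangle_c^{N-1}\le2^p\big\langle|\phi|^{-1/2}\big\rangle_c^{4p}.$$

This is finite because $\phi$ is increasing and $\phi'(0)>0$. Equation (8) follows. The same bounds justify differentiating Eq. (7) term by term.

### Identification of the coefficients

The summation argument also applies to Eq. (6), because $\langle p_ne^{-K_0X_n}\rangle_\lambda\le v_\lambda$. It yields an expansion of $\langle\Phi(h^{(L)})\rangle$ whose coefficients are series that can be differentiated termwise by $K_0$. Their derivatives are the $\chi^{[r]}$.

Appendix B identifies the first two of these coefficients as $q(K_L)$ and $\varphi_L$. Hence $\chi^{[0]}=\chi_\infty$ and $\chi^{[1]}=\partial_{K_0}\varphi_L$. Finally, Eq. (3) gives $\chi_\infty\ge(1+sg_0')\,q'(K_0+\gamma T)\ge\Lambda/C$, which completes the proof of Result 2.

## Appendix B: Next-to-leading-order correction

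In this appendix $L$ and $s$ are fixed and $N\to\infty$. Let $B_t$ be a standard Brownian motion in $\mathbb R^N$, and define the bounded stopping times

$$\tau_0=K_0,\qquad \tau_{l+1}=\tau_l+s[\sigma_w^2\Phi(B_{\tau_l})+\sigma_b^2].$$

By the strong Markov property, $(B_{\tau_l})_l$ has the law of $(h^{(l)})_l$.

For a function $F$ with bounded derivatives of all orders, set $Z^F_t=N^{-1/2}\sum_i[F(B_{t,i})-\langle F\rangle_t]$. Itô's formula and the Burkholder–Davis–Gundy inequality give $\|Z_t^F-Z_{t'}^F\|_p\le C_p|t-t'|^{1/2}$ on bounded intervals, uniformly in $N$. By Kolmogorov's criterion, the $1/4$-Hölder norm of $Z^F$ has moments of every order that are bounded in $N$. We write $Z$ for the choice $F=\phi^2$ and $\hat Z$ for $F=\frac12(\phi^2)''$.

The fluctuation $\Delta_l=\sqrt N(\tau_l-K_l)$ obeys

$$\Delta_{l+1}=\Delta_l+s\sqrt N\,[g(\tau_l)-g(K_l)]+s\sigma_w^2Z_{\tau_l}.$$

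By induction its moments are bounded. The Hölder bound allows us to replace $Z_{\tau_l}$ by $Z_{K_l}$, so that

$$\Delta_l=\sum_{k<l}G_{lk}Z_{K_k}+o(1)\tag{B1}$$

in every $L^p$.

Dynkin's formula at the times $\tau_l$ and $K_l$ gives

$$\langle\Phi(h^{(l)})\rangle-q(K_l)=\Big\langle q(\tau_l)-q(K_l)+N^{-1/2}\int_{K_l}^{\tau_l}\hat Z_t\,dt\Big\rangle .$$

Let $\varphi_l^N$ be $N$ times the left-hand side. The recursion for $\tau_l$ implies $N\langle\tau_l-K_l\rangle=s\sigma_w^2\sum_{k<l}\varphi_k^N$. Taylor expansion of $q$ then yields

$$\varphi_l^N=sg'(K_l)\sum_{k<l}\varphi_k^N+\tfrac12q''(K_l)\langle\Delta_l^2\rangle+\langle\Delta_l\hat Z_{K_l}\rangle+o(1).$$

We have $\langle Z_{K_k}Z_{K_{k'}}\rangle=\Gamma_{kk'}$, and the heat equation gives $\langle Z_{K_k}\hat Z_{K_l}\rangle=\Gamma'_{kl}$ for $k<l$. Inserting Eq. (B1) shows by induction that $\varphi_l^N$ converges to the solution of Eq. (9).

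## Appendix C: Properties of the infinite-width recursion

### Condition on the activation

For erf, $q'(K)=\frac4\pi(1+2K)^{-1}(1+4K)^{-1/2}$. Therefore

$$m(K):=-\frac{q'}{q''}=\frac{(1+2K)(1+4K)}{4(1+3K)},\qquad 2-\kappa=m'=\frac23+\frac1{12(1+3K)^2}\le\frac34 .$$

The condition $Y'=0$ is equivalent to $g/g'=m$, which is Eq. (16).

For tanh we use the following fact [19]: if $F$ is log-concave and integrable on $(0,\infty)$, then the sequence $\frac1{p!}\int_0^\infty k^pF(k)\,dk$ is log-concave in $p$. The function $F(k)=\mu(k)e^{-Kk^2/2}$ is log-concave. Taking $p=2,4,6$ gives $q'q'''/q''^2\le2!\,6!/(4!)^2=5/2$, so $\kappa\ge1/2$.

### Correction in the inverse depth

Write $g_l=g(K_l)$, and likewise for derivatives. Taylor expansion in $s=T/L$ gives

$$\int_{K_l}^{K_{l+1}}\frac{dK}g=s-\frac{s^2}2g_l'+O(s^3),\qquad \ln\frac{(1+sg_l')\,g_l}{g_{l+1}}=-\frac{s^2}2g_lg_l''+O(s^3).$$

Equation (3) is an Euler scheme, so $K_l=K(ls)+O(1/L)$ for bounded $T$. Summing over $l$, we obtain

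$$\int_{K_0}^{K_L}\frac{dK}g=T-\frac s2\ln\frac{g(K(T))}{g_0}+O(L^{-2}),$$

$$\ln J_L=\ln\frac{g_L}{g_0}+\frac s2\,[g_0'-g'(K(T))]+O(L^{-2}).$$

Inserting both into $\chi_\infty=q'(K_L)J_L$ gives Eq. (15).

Because $q$ is analytic, these estimates hold uniformly for $T$ in a thin complex neighborhood of $[T_-,T_+]$. Cauchy's estimate then bounds the derivatives of the remainder.

### Absence of an optimum above the threshold

Concavity gives $g_{l+1}\ge g_l(1+sg'_{l+1})$ and $g'_{l+1}\le g_l'$. Hence

$$\frac{J_{l+1}g'_{l+1}}{g_{l+1}}\le\frac{J_l}{g_l}\,\frac{(1+sg_l')\,g'_{l+1}}{1+sg'_{l+1}}\le\frac{J_lg_l'}{g_l}.$$

Since $J_{l+1}-J_l=(K_{l+1}-K_l)J_lg_l'/g_l$, summation gives, at every depth,

$$\chi_\infty\le\hat f(K_L),\qquad \hat f(K)=q'(K)\Big[1+(K-K_0)\frac{g_0'}{g_0}\Big].$$

The logarithmic derivative of $\hat f$ is $(g_0/g_0'+K-K_0)^{-1}-m(K)^{-1}$. The hypothesis $K_0>K_*$ means $g_0/g_0'>m(K_0)$, and $m'<1$ for erf. So $\hat f'<0$ on $[K_0,\infty)$.

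As $K_L\ge K_0+g_0T$, there is a $\delta>0$, independent of $L$, with $\chi_\infty\le q'(K_0)-\delta\min(1,T)$. By Eq. (8), finite width adds at most $C\min(1,T)/N$. At $\rho=0$ we have $\chi_N=q'(K_0)$ exactly. This proves Result 4.

## Appendix D: Off-diagonal response

We use $r=\ln(1+2K)$ as the independent variable. It increases with $T$ without bound and does not depend on $K_{12}(0)$. In this appendix, primes denote derivatives by $r$. Put

$$A=\beta+\Theta,\qquad \eta=\beta+\theta,\qquad M(\theta)=\cos\theta+\eta\sin\theta .$$

Equation (17) becomes

$$(\sin\Theta)'=1-\sin\Theta,\qquad(\sin\theta)'=\frac\eta A-\sin\theta .$$

Differentiating the second equation by $K_{12}(0)$ gives

$$(\ln\chi_{12})'=\frac1{A\cos\theta}-1+\theta'\tan\theta=\frac{M-A}{A\cos^2\theta}.$$

The critical points are thus the solutions of Eq. (18). Note that $dM/d\theta=\eta\cos\theta$. Therefore $M\ge M(-\beta)=\cos\beta$, and $M(\pi/2)=\beta+\pi/2$.

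*At most one zero.* Suppose $M=A$, and let $\xi=\eta\cos\theta-\sin\theta$. Then

$$M'=\frac{\eta\,\xi\cos\theta}M,\qquad A'=\tan\frac{\pi/2-\Theta}2>\frac{M(\pi/2)-M(\theta)}2\ge\frac{\eta(1-\sin\theta)}2 .$$

If $\eta\le0$, then $\theta\le0$ and $\xi\ge0$, so $M'\le0<A'$. If $\eta>0$, then $M'<A'$ follows from

$$2\xi\le\frac{M\cos\theta}{1+\sin\theta}.$$

For $\theta\ge0$, this inequality holds because $\xi\le\beta\cos\theta$, $M\ge1$ and $\beta\le1/4$. For $-\beta<\theta<0$, it holds because $\xi\le\beta$ and the right-hand side is at least $\cos\beta$. Thus $M-A$ decreases through every zero and has at most one.

*Position of the zero.* For $K\le K_*$, Eq. (16) gives $A\le1/2<\cos\beta\le M$. So $\chi_{12}$ increases on $[0,T_*]$, and any zero lies beyond $T_*$.

*Existence.* Suppose $M>A$ for all $r$. Since $\Theta\to\pi/2$, this forces $\theta\to\pi/2$; for $\beta=0$ we may assume $\theta\ge0$ by symmetry. The difference $z=\sin\Theta-\sin\theta$ then tends to zero. It stays positive, because $\theta=\Theta$ is itself a solution of the differential equation. For large $r$, however,

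$$z'=\frac{\Theta-\theta}A-z\ge z\Big(\frac1{A\cos\theta}-1\Big)>0 .$$

This contradiction completes the proof of Result 5.
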